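\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lab}[prop]{}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\qu}{/\!/}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Nonnegative invariants and sums of squares]
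{Nonnegative invariants and sums of squares\\on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{sums of squares, compact groups, orbit spaces, Fej\'er--Riesz theorem}
\subjclass[2020]{14P10, 14L30, 13J30, 43A85}

\begin{abstract}
Let a compact Lie group $G$ act by translations on a compact connected
homogeneous space $M$. We determine when every nonnegative
$G$-invariant polynomial function on $M$ is a sum of squares of
polynomial functions. This happens if and only if $M/G$ has dimension
at most two and no slice representation belongs to a list made up of
one infinite series and five further cases. The dimension of $M$ is
unrestricted. On an arbitrary nonsingular affine $G$-variety with
compact real locus, the same condition characterizes the existence of
a uniform strictly positive denominator. As applications we find all
compact connected Lie groups and all compact symmetric spaces with a
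Fej\'er--Riesz theorem for central, resp.\ zonal, polynomials, and
all representations whose nonnegative invariant forms become sums of
squares after multiplication by a power of $|x|^2$.
\end{abstract}

\maketitle


\section*{Introduction}

On a compact real algebraic set, every strictly positive polynomial is
a sum of squares \cite{Sm}. If zeros are allowed, the answer depends
on the dimension. For the circle it is positive, by the
Fej\'er--Riesz theorem. Scheiderer proved that it is positive on every
nonsingular affine surface with compact real locus \cite{Sch2}, and
negative from dimension three on \cite{Sch1}. In particular, Reznick's
uniform denominator $|x|^{2k}$ for positive definite forms \cite{Re}
works for all nonnegative forms in three variables, but not in four.

Suppose now that a compact group $G$ acts, and that only invariant
polynomials are to be written as sums of squares. For finite groups
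the dividing line does not move. There the interest lies in forms of
fixed degree, as in \cite{GKR} and \cite{DR}. For groups of positive
dimension the situation is different, since the invariants on a
variety of large dimension may depend on only two parameters. Is every
nonnegative polynomial class function on $SU(3)$ a sum of squares?
What about $Sp(2)$, or zonal polynomials on a Grassmannian of planes?
As far as we know, no criterion for deciding such questions has been
available.

The closest earlier results are the following. Procesi and Schwarz
\cite{PS} solved the equivariant form of Hilbert's 17th problem, in
which arbitrary denominators are allowed. Invariant sums of squares
were described by averaging in \cite{GP} for finite groups and in
\cite{CKS} for compact groups. Solomon \cite{So} and Ge and Tang
\cite{GT} decided which of the forms $|x|^g\pm F(x)$ attached to an
isoparametric family are sums of squares. These forms turn out to be
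the only obstructions in cohomogeneity two.

We solve the problem completely for actions on compact homogeneous
spaces (Corollary \ref{homog}). All nonnegative invariants are sums of
squares if and only if the orbit space has dimension at most two and
no slice representation is \emph{exceptional}, in the sense of the
explicit list in Theorem \ref{list}. For example, the answer is yes
for $SU(3)$ and for real and complex Grassmannians of planes, and no
for $Sp(2)$ and for quaternionic ones. The main result, Theorem
\ref{main}, covers all nonsingular affine $G$-varieties with compact
real locus, at the price of a fixed strictly positive denominator.
This denominator cannot be removed in general (Example \ref{denom}).

As in Scheiderer's work on surfaces, the plan is to deal with the
curves of zeros first and then to approximate at finitely many points.
The new difficulty is the boundary of the orbit space. Along it a
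nonnegative invariant can vanish to odd order, and its zero set
upstairs can have large codimension, so that there is no square to
split off. We handle this with modules of covariants, and we have to
follow the boundary curves through their non-real points as well.

Sect.~1 collects the tools from invariant theory, and Sect.~2 treats
power series on a slice. The boundary curves are studied in Sect.~3,
and the main theorem is proved in Sect.~4. Sect.~5 contains
applications and examples, and Sect.~6 some open questions.


\section{Notation and preliminaries}

\begin{lab}
Throughout, $G$ is a compact Lie group with complexification $G_\C$.
By a \emph{$G$-variety} we mean a nonsingular, geometrically
irreducible affine $\R$-variety $V$ with an algebraic action of $G$,
such that $M:=V(\R)$ is compact and non-empty. Every non-empty open
subset of $M$ is then Zariski dense in $V$. We put
$$A=\R[V],\qquad B=A^G,\qquad T=B\cap\Sigma A^2.$$
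The ring $B$ is a finitely generated normal domain. Let
$\pi\colon V\to W=\operatorname{Spec}B$ be the quotient map, and let
$Z=\pi(M)$. The fibres of $M\to Z$ are the $G$-orbits, and
$d:=\dim W$ is the cohomogeneity $\dim M/G$ (see \cite{PS}). Points of
$Z$ are identified with maximal ideals of $B$. ``Nonnegative'' means
nonnegative on $M$. By Schm\"udgen's theorem \cite{Sm}, every element
of $B$ which is strictly positive on $M$ lies in $T$.
\end{lab}

\begin{lab}\label{cov}
For a finite-dimensional orthogonal $G$-module $U$, let
$\cM_U=(A\otimes U)^G$ be the module of covariants. It is a finitely
generated torsion-free $B$-module with a $B$-valued symmetric bilinear
form $\langle\ ,\ \rangle$, and
$|\varphi|^2:=\langle\varphi,\varphi\rangle$ lies in $T$.

There is a converse, obtained by averaging Gram forms as in \cite{GP}
and \cite{CKS}, Sect.~2. Let a compact group $H$ act on a commutative
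$\R$-algebra $C$. Let $h=\sum h_j^2$ be invariant, where the $h_j$
lie in a finite-dimensional continuous $H$-module $E\subset C$. The
$H$-average of $\sum h_j\otimes h_j$ is an invariant positive
semidefinite tensor. Write it as $\psi=\sum e_i\otimes e_i$ with
linearly independent $e_i\in E$. The span $U_0$ of the $e_i$ is an
orthogonal $H$-module with orthonormal basis $(e_i)$. Hence
$\psi\in(C\otimes U_0)^H$ and $h=\sum e_i^2=|\psi|^2$.
\end{lab}

\begin{lab}\label{slice}
We use Luna's slice theorem \cite{Lu} in the following form; see
\cite{Sw} and \cite{PS} for the real case. Let $x\in V(\C)$ have a
closed $G_\C$-orbit. Its stabilizer is reductive. After moving $x$ in
its orbit, the stabilizer is $H_\C$ for a closed subgroup $H\subset G$.
Let $N=T_xV/T_x(G_\C x)$ be the slice representation, and let $\cO$ be
the completed local ring of $W_\C$ at $\pi(x)$. Restriction to a slice
through $x$ gives isomorphisms
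\begin{equation}\label{luna}
\cO\cong\C[[N]]^H,\qquad
\cM_U\otimes_B\cO\cong\bigl(\C[[N]]\otimes_\R U\bigr)^H,
\end{equation}
compatible with the bilinear forms.

If $x\in M$, then its $G_\C$-orbit is closed and $H=G_x$. In this case
$N=N_x$ will denote the real slice representation $T_xM/T_x(Gx)$. The
isomorphisms \eqref{luna} then hold over $\R$, with the completion
$\widehat B$ of $B$ at $\pi(x)$ in place of $\cO$. They come from an
$H$-equivariant analytic embedding of a neighbourhood of $0\in N$ into
$M$, transversal to the orbit.
\end{lab}

\begin{lab}\label{principal}
A point of $W(\C)$ is \emph{principal} if the slice representation of
the closed orbit above it is trivial. The non-principal points form a
proper closed subvariety $W'$ of $W$, and $\pi$ is smooth over the
complement. If $H'$ is the stabilizer of a point with closed orbit
over $W'$, then $\pi$ maps all fixed points of $H'$ into $W'$. The
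same holds for the quotient $N_\C\qu H_\C$ of a real orthogonal
representation. The first isomorphism in \eqref{luna} matches the two
non-principal loci (\cite{Lu}, \cite{Sw}).
\end{lab}

\begin{lab}\label{condR}
We will consider the following condition on $V$.
\begin{itemize}
\item[(R)] For every closed subgroup $H\subset G$, every connected
component of the fixed point set $V(\C)^H$ contains a real point.
\end{itemize}
Let $M=L/K$ be a connected homogeneous space of a compact Lie group
$L$, and let $G$ act through a homomorphism $G\to L$. The
\emph{polynomial functions} on $M$ are the real continuous functions
whose $L$-translates span a finite-dimensional space. They form the
coordinate ring of a $G$-variety $V$ with $V(\C)=L_\C/K_\C$ and
$V(\R)=M$. By Mostow's theorem \cite{Mo}, $V(\C)$ is
$L$-equivariantly a vector bundle with zero section $M$. Contracting
the fibres shows that (R) holds.
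\end{lab}

The next lemma is an elementary variant of criteria in \cite{BSS},
Sect.~6.

\begin{lem}\label{glue}
Let $f\in B$ and $t_0,\dots,t_m\in T$. Assume that for every $z\in Z$
there is an identity $f=\sum_ia_it_i$ with $a_i\in B$ and $a_i(z)>0$
for all $i$. Then $f\in T$.
\end{lem}

\begin{proof}
Choose a finite open covering $Z=\bigcup_jZ_j$ and identities
$f=\sum_ia_{ij}t_i$ with $a_{ij}>0$ on $Z_j$. If $(\theta_j)$ is a
subordinate continuous partition of unity, then
$\sum_j\theta_ja_{ij}>0$ on $Z$ for every $i$. Approximate the
$\theta_j$ uniformly by $q_j\in B$ with $\sum_jq_j=1$. Then
$f=\sum_i\bigl(\sum_jq_ja_{ij}\bigr)t_i$. For a close approximation
the coefficients are strictly positive, and so they lie in $T$.
\end{proof}


\section{Representations of cohomogeneity two}

\begin{lab}\label{muenzner}
Let a compact Lie group $H$ act orthogonally on $N$ with cohomogeneity
two, and write $r=|v|$ for $v\in N$. If the identity component $H^0$
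acts trivially, then $N=\R^2$. Otherwise the principal $H^0$-orbits in
the unit sphere are isoparametric hypersurfaces. By M\"unzner
\cite{Mu}, there is then a form $F$ of degree $g\in\{1,2,3,4,6\}$,
unique up to sign, with the following properties. The $H^0$-orbits are
the fibres of $(r^2,F)$. We have $|\nabla F|^2=g^2r^{2g-2}$. Finally,
there is a plane $\fa\subset N$ meeting all orbits, with a complex
coordinate $\zeta$, on which $r=|\zeta|$ and $F=\re\zeta^g$.
\end{lab}

\begin{dfn}
An orthogonal representation $(H,N)$ is \emph{exceptional} if it has
cohomogeneity two, $H^0$ acts non-trivially, $g$ is even, and at least
one of the two nonnegative forms $r^g\pm F$ is not a sum of squares.
\end{dfn}

By Hsiang and Lawson (\cite{HL}, see also \cite{St}), $(H^0,N)$ has
the same orbits as the isotropy representation of a symmetric space of
rank two. Only $g=4$ and $g=6$ can be exceptional, and these cases are
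settled in \cite{GT}, Tables 1 and 2 and Sect.~3, extending \cite{So}.

\begin{thm}[Hsiang--Lawson, Solomon, Ge--Tang]\label{list}
The exceptional representations are those for which $H^0$ has the
orbits of the isotropy representation of one of the following spaces.
\begin{center}
\begin{tabular}{l|c|c}
symmetric space & $g$ & multiplicities\\ \hline
$Sp(k+2)/Sp(2)\times Sp(k)$, \ $k\ge2$ & $4$ & $(4,4k-5)$\\
$Sp(2)$ & $4$ & $(2,2)$\\
$SO(10)/U(5)$ & $4$ & $(4,5)$\\
$E_6/Spin(10)\cdot U(1)$ & $4$ & $(6,9)$\\
$G_2/SO(4)$ & $6$ & $(1,1)$\\
$G_2$ & $6$ & $(2,2)$
\end{tabular}
\end{center}
In the first four rows, exactly one of $r^4\pm F$ is a sum of squares.
For $Sp(2)$, no nonzero quadratic form vanishes on the real zero set
of the other one.
\end{thm}

The remaining cases with $g=4$ come from the real and the complex
Grassmannians of planes.

\begin{lem}\label{invform}
If $(H,N)$ is exceptional, then $F$ is $H$-invariant. Hence $N$
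carries a nonnegative $H$-invariant form which is not a sum of
squares.
\end{lem}

\begin{proof}
Every element of $H$ normalizes $H^0$ and therefore sends $F$ to
$\pm F$. For $g=4$ the minus sign is impossible, since exactly one of
$r^4\pm F$ is a sum of squares. For $g=6$ the image of $H^0$ is $G_2$
acting on its Lie algebra, or $SO(4)$ acting on the real form of
$\C^2\otimes S^3\C^2$ (\cite{HL}, \cite{St}). Both representations are
absolutely irreducible, and every automorphism of the group which
preserves their isomorphism class is inner. So each element of $H$
acts as $\pm$ an element of $H^0$, and fixes the even form $F$.
\end{proof}

\begin{prop}\label{formal}
Let $(H,N)$ have cohomogeneity two and be non-exceptional. Let $h$ be
an $H$-invariant convergent power series on $N$ which is nonnegative
near $0$. Then $h=|\psi|^2$ for some orthogonal $H$-module $U_0$ and
some $\psi\in(\R[[N]]\otimes U_0)^H$.
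\end{prop}

\begin{proof}
By \ref{cov} it suffices to write $h$ as a sum of squares of series
which lie in finite-dimensional $H$-modules. We use the fact that a
nonnegative analytic germ in two variables is a sum of squares
\cite{BR}. This settles the case where $H^0$ acts trivially.

In the other case, $h|_\fa$ is a sum of squares and is invariant under
the dihedral group of order $2g$ which fixes $\re\zeta^g$. Every
series on $\fa$ has the form
$$a_0+\sum_{j=1}^{g-1}\bigl(a_j\re\zeta^j+b_j\im\zeta^j\bigr)
+b_g\im\zeta^g,\qquad a_j,\,b_j\in\R[[r^2,F]].$$
The average of its square over the dihedral group is
\begin{equation}\label{avg}
a_0^2+b_g^2\,(r^{2g}-F^2)+\frac12\sum_{j=1}^{g-1}
\Bigl((a_j^2+b_j^2)\,r^{2j}+(a_ja_{g-j}-b_jb_{g-j})\,F\Bigr).
\end{equation}
Since $\fa$ meets all orbits, $h$ is a finite sum of expressions
\eqref{avg} on all of $N$. Put $w=\frac1g\nabla F$. Then
$\langle v,w\rangle=F$ and $|w|^2=r^{2g-2}$, and so
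$$r^{2g}-F^2=|v\wedge w|^2,\qquad
a^2r^2\pm2ab\,F+b^2r^{2g-2}=|av\pm bw|^2.$$
We have $g\le4$. For $g\ge3$ the second identity accounts for the
terms $j=1$ and $j=g-1$. The only other term is $j=g/2$ for even $g$,
and it equals $\frac12a_j^2(r^g+F)+\frac12b_j^2(r^g-F)$. Here both
forms are sums of squares by hypothesis. Thus $h$ is a sum of squares
of elements of $\R[[r^2,F]]\cdot\R[N]$, and these lie in
finite-dimensional $H$-modules.
\end{proof}


\section{Curves in the orbit variety}

\begin{lab}
In this section $V$ is a $G$-variety with $d=2$, so $W$ is a normal
surface. A \emph{curve} is a prime ideal $\fp$ of height one in $B$,
and $\ord_\fp$ is its valuation. We call $\fp$ a \emph{$Z$-curve} if
it passes through infinitely many points of $Z$. A \emph{wall} is a
$Z$-curve contained in $W'$. There are only finitely many walls. For a
nonnegative $f\ne0$ in $B$ put
$$\fd(f)=\{b\in B\colon\ord_\fp b\ge\ord_\fp f
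\text{ for every $Z$-curve }\fp\},$$
and let $\fe(f)$ be the ideal generated by $T\cap\fd(f)$. Our first
aim is to compare these two ideals.
\end{lab}

\begin{lem}\label{even}
Let $\fp$ be a $Z$-curve which is not a wall. Let $h\ne0$ be a
rational function on $W$ whose pullback is regular and nonnegative on
$M$. Then $\ord_\fp h$ is even. If $h$ is square-free in the local
ring of $V$ at every point of $M$, then $\ord_\fp h=0$.
\end{lem}

\begin{proof}
Choose $x\in M$ such that $\pi(x)$ is a principal point, is a
nonsingular point of the curve, and lies on no other component of the
divisor of $h$. Near $x$ we have $h=uc^e$, where $u$ is a unit,
$e=\ord_\fp h$, and $c$ is a local equation of the curve. Since $\pi$
is smooth at $x$, the function $c$ is part of a coordinate system at
$x$. Both claims follow.
\end{proof}

Let $Y$ be the set of maximal ideals $\fm$ of $B$ such that $B_\fm$ is
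not regular, or such that for some wall $\fp\subset\fm$ the ideal
$\fp B_\fm$ is not generated by a single element of $T$.

\begin{lem}\label{wall}
Let $x\in V(\C)$, $H$ and $\cO$ be as in \ref{slice}, and let
$\fm\subset B$ be the maximal ideal of $\pi(x)$. Assume that the slice
representation is the complexification of a real $H$-module $N$ with
$N^H\ne0$. Then $\fm\notin Y$.
\end{lem}

\begin{proof}
Write $N=\R\oplus N'$ with coordinates $(y,v')$. The module $N'$ has
cohomogeneity one. If it is trivial, then $B_\fm$ is regular and no
wall passes through $\fm$.

Otherwise $H$ is transitive on the unit sphere of $N'$. Then
$\cO=\C[[y,b]]$ with $b=|v'|^2$, so $B_\fm$ is regular, and the
non-principal locus is given by $b=0$. Let $\fp\subset\fm$ be a wall.
The ideal $\fp\cO$ is radical, since completions of reduced affine
algebras are reduced. Hence $\fp\cO=(b)$.

Embed $N'$ equivariantly and isometrically into an orthogonal
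$G$-module $U$, and put
$$\cR=\{\varphi\in\cM_U\colon\langle\varphi,\cM_U\rangle\subset\fp\}.$$
The formation of $\cR$ commutes with the flat extension $B\to\cO$. By
\eqref{luna}, the projection $v'$ is an element of $\cM_U\otimes\cO$.
Its inner product with any other element is an invariant series which
vanishes for $v'=0$, and so it lies in $(b)$. Therefore
$v'\in\cR\otimes\cO$. By polarization, $b$ lies in the ideal of $\cO$
generated by the elements $|\varphi|^2\in T\cap\fp$ with
$\varphi\in\cR$. Since $\cO$ is local, one of these elements generates
$(b)=\fp\cO$. By faithful flatness it generates $\fp B_\fm$.
\end{proof}

\begin{prop}\label{Y}
\hfill
\begin{itemize}
\item[(a)] The set $Y$ is finite.
\item[(b)] If $V$ satisfies {\rm(R)}, then $Y\subset Z$.
\item[(c)] For nonnegative $f\ne0$ and $\fm\notin Y$ we have
$\fe(f)B_\fm=\fd(f)B_\fm$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The normal surface $W$ has finitely many singular points. By the
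slice theorem and compactness, only finitely many orbits in $M$ have a
slice representation without nonzero fixed vectors. So each wall
passes through a point to which Lemma \ref{wall} applies. The element
of $T$ obtained there generates the wall at all but finitely many of
its points.

(b) Let $\fm\notin Z$, and choose $x$ and $H$ over $\fm$ as in
\ref{slice}. Let $X$ be the connected component of the nonsingular
variety $V(\C)^H$ which contains $x$. By (R) there is a point
$y\in X\cap M$. Since $X$ is connected and $H$ is compact, $T_xV$ and
$(T_yM)_\C$ are isomorphic $H$-modules. The submodule
$T_x(G_\C x)\cong(\mathfrak g/\mathfrak h)_\C$ is a complexification
as well. Comparing multiplicities, we see that the slice
representation is the complexification of a real $H$-module $N$.

Suppose that $N^H=0$. Then $T_xX=(\mathfrak g/\mathfrak h)_\C^H$,
which is the tangent space to the orbit of $x$ under the connected
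centralizer of $H$ in $G_\C$. This orbit is therefore open in $X$, and
$\pi$ is constant on $X$. Hence $\pi(x)=\pi(y)\in Z$, a contradiction.
So $N^H\ne0$, and Lemma \ref{wall} gives $\fm\notin Y$.

(c) The ring $B_\fm$ is factorial. For each $Z$-curve $\fp\subset\fm$
which contains $f$, choose a generator $c_\fp\in B$ of $\fp B_\fm$,
with $c_\fp\in T$ if $\fp$ is a wall. Then
$c=\prod c_\fp^{\,\ord_\fp f}$ generates $\fd(f)B_\fm$, and $c\in T$
by Lemma \ref{even}. Choose $s\in B\smallsetminus\fm$ vanishing to
high order on the other $Z$-curves which contain $f$. Then
$s^2c\in T\cap\fd(f)$.
\end{proof}

Our second aim is to approximate a formal sum of squares by an
algebraic one without losing any vanishing along the walls. This rests
on the fact that all formal branches of a wall at a point of $Z$ are
real.

\begin{lem}\label{branch}
Let $x\in M$, and identify $\widehat B$ with $\R[[N]]^H$ as in
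\ref{slice}. Let $\fp$ be a wall through $\pi(x)$, and let $\fP$ be a
minimal prime of $\fp\widehat B$. Let $s_1,\dots,s_k$ lie in the
quotient field of $\widehat B$ and be sums of squares in the quotient
field of $\R[[N]]$. Then
$$\ord_\fP(s_1+\cdots+s_k)=\min\nolimits_i\ord_\fP s_i.$$
\end{lem}

\begin{proof}
Let $C$ be a one-dimensional component of the non-principal locus of
$N_\C\qu H_\C$. Take a general point of $C$. The closed orbit above it
contains a vector $u\ne0$ whose stabilizer is $H'_\C$ for a closed
subgroup $H'\subset H$. By \ref{principal}, the image of
$(N^{H'})_\C$ lies in the non-principal locus. It is irreducible and
contains the image of $u$, so it lies in $C$. Let
$\ell\subset N^{H'}$ be a real line. Since $r^2$ is not constant on
$\ell$, the image of $\ell$ is Zariski dense in $C$. Thus the ideal of
$C$ is the kernel of the restriction to $\ell$. This kernel is
homogeneous, so it remains prime after completion.

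By \ref{principal}, $\fP$ is therefore the ideal of all invariant
series vanishing on some real line $\ell\subset N$. Let $\nu$ be the
valuation on $\R[[N]]$ given by the order of vanishing along $\ell$.
It satisfies $\nu\bigl(\sum h_j^2\bigr)=2\min_j\nu(h_j)$. Its
restriction to the normal domain $\widehat B$ has the height one prime
$\fP$ as its centre, and so it is a positive multiple of $\ord_\fP$.
\end{proof}

\begin{prop}\label{approx}
Assume that no slice representation at a point of $M$ is exceptional.
Let $0\ne f\in B$ be nonnegative, and let $\fn\subset B$ be the ideal
of a finite set $S\subset Z$. For every $n\ge1$ there is
$t\in T\cap\fd(f)$ with $f-t\in\fn^n$.
\end{prop}

\begin{proof}
It suffices to find, for each $\fm\in S$, an element $t_\fm\in T$ with
$f-t_\fm\in\fm^n$ and $\ord_\fp t_\fm\ge\ord_\fp f$ for all $Z$-curves
$\fp\subset\fm$. Indeed, choose $s_\fm\equiv1\bmod\fm^n$ vanishing to
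high order at the other points of $S$, and on the $Z$-curves which
contain $f$ and miss $\fm$. Then $t=\sum s_\fm^2t_\fm$ is as required.
So fix $\fm=\pi(x)$ with $x\in M$.

\emph{Step 1.} We remove the curves which are not walls. Let
$I=\prod_PP^{\lfloor\ord_P(f)/2\rfloor}$, where $P$ runs over the
height one primes of $A$. Since $A$ is regular, $I$ is an invertible
ideal. It is $G$-stable, and $f\in I^2$. Choose a finite-dimensional
$G$-submodule which generates $I$, and an orthonormal basis $(\chi_i)$
of it for an invariant inner product. Then $t'=\sum\chi_i^2\in T$.

At each point of $M$, $t'$ is a positive unit times the square of a
local generator of $I$. Hence $h=f/t'$ is regular, nonnegative and
square-free at each point of $M$. The ideal $\{a\in A\colon ah\in A\}$
is $G$-stable and has no zero on $M$. Averaging the sum of the squares
of its generators gives a strictly positive invariant in this ideal,
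and so $h\in B_\fm$. By Lemma \ref{even}, $\ord_\fp h=0$ for all
$Z$-curves other than walls. It is now enough to find $t''\in T$ with
$h-t''\in\fm^nB_\fm$ and $\ord_\fp t''\ge\ord_\fp h$ for all walls
$\fp\subset\fm$, since we can then put $t_\fm=t't''$.

\emph{Step 2.} Apply Proposition \ref{formal} to the restriction of
$h$ to the slice at $x$. Embed the resulting $G_x$-module
equivariantly and isometrically into an orthogonal $G$-module $U$, and
put $\cM=\cM_U$. By \eqref{luna} we get
$$h=|\psi|^2\quad\text{with}\quad\psi\in\cM\otimes_B\widehat B.$$
Let $\fp\subset\fm$ be a wall. The module $\cM_\fp$ is free over the
discrete valuation ring $B_\fp$, and so it has an orthogonal basis
$(\varepsilon_i)$. Put $d_i=|\varepsilon_i|^2\ne0$. Let $n_i\ge0$ be
the least integer with $2n_i+\ord_\fp d_i\ge\ord_\fp h$, and let
$$\Lambda_\fp=\bigoplus\nolimits_i\fp^{n_i}B_\fp\,\varepsilon_i.$$
Let $\cM'$ consist of the $\varphi\in\cM$ which lie in $\Lambda_\fp$
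for all walls $\fp\subset\fm$. For such $\varphi$ we have
$\ord_\fp|\varphi|^2\ge\ord_\fp h$.

\emph{Step 3.} We claim that $\psi\in\cM'\otimes\widehat B$. By
flatness, $\cM'\otimes\widehat B$ is the kernel of
$$\cM\otimes\widehat B\ \longrightarrow\
\bigoplus_\fp(\cM_\fp/\Lambda_\fp)\otimes\widehat B\ =\
\bigoplus_\fp\bigoplus_\fP(\cM_\fp/\Lambda_\fp)\otimes\widehat B_\fP,$$
where $\fP$ runs over the minimal primes of $\fp\widehat B$. Fix $\fp$
and $\fP$. Since $\fp\widehat B$ is radical, $\ord_\fP$ extends
$\ord_\fp$. Write $\psi=\sum c_i\varepsilon_i$ with
$c_i\in\widehat B_\fP$. Then $h=\sum d_ic_i^2$, and every summand is a
sum of squares in the quotient field of $\R[[N]]$. Lemma \ref{branch}
gives
$$2\ord_\fP c_i+\ord_\fp d_i\ \ge\ \ord_\fp h$$
for all $i$. Hence $\ord_\fP c_i\ge n_i$, which proves the claim.

Now choose $\varphi\in\cM'$ congruent to $\psi$ modulo
$\fm^n(\cM'\otimes\widehat B)$, and take $t''=|\varphi|^2$.
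\end{proof}


\section{Sums of squares on compact $G$-varieties}

\begin{thm}\label{main}
For a $G$-variety $V$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a strictly positive $p\in B$ such that, for every
nonnegative $f\in B$, some product $p^jf$ is a sum of squares in $A$.
\item[(ii)] For every $x\in M$, every nonnegative $G_x$-invariant form
on the slice representation $N_x$ is a sum of squares.
\item[(iii)] We have $\dim M/G\le2$, and no slice representation at a
point of $M$ is exceptional.
\end{itemize}
If these conditions hold and $V$ satisfies {\rm(R)}, one can take
$p=1$.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Suppose that $q$ is a nonnegative invariant
form of degree $2e$ on $N_x$ which is not a sum of squares. The cone
of sums of squares of degree $2e$ is closed. After adding a small
multiple of $r^{2e}$ we may therefore assume that $q$ is positive
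definite. By \eqref{luna} there is $f_0\in B$ whose restriction to the
slice has initial form $q$. It is nonnegative near the orbit $Gx$. Let
$\rho$ be the sum of the squares of generators of the maximal ideal of
$\pi(x)$. For large $c$, the invariant $f=f_0+c\rho^{e+1}$ is
nonnegative on $M$. On the slice, the initial form of $p^jf$ is a
positive multiple of $q$. Since the initial form of a sum of squares
is a sum of squares, this contradicts (i).

(ii) $\Rightarrow$ (iii): At a principal orbit the slice
representation is $\R^d$ with the trivial action. So $d\le2$ by
Hilbert's theorem of 1888. Exceptional slices are excluded by Lemma
\ref{invform}.

(iii) $\Rightarrow$ (i): If $d<2$, multiply $V$ by $2-d$ copies of the
circle with trivial action. This preserves (iii) and (R), and
restriction to a fibre recovers the assertion for $V$. So let $d=2$.

Let $p$ be the sum of the squares of generators of the ideal of the
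finite set $Y\smallsetminus Z$, with $p=1$ if this set is empty. Then
$p$ is strictly positive. If (R) holds, then $p=1$ by Proposition
\ref{Y}(b).

Let $f\ne0$ be nonnegative, and write $\fd=\fd(f)$ and $\fe=\fe(f)$.
These ideals do not change when $f$ is multiplied by $p$. By
Proposition \ref{Y}(c), $\fd/\fe$ is supported in $Y$. After replacing
$f$ by some $p^jf$ we may thus assume
\begin{equation}\label{outside}
f\in\fe B_\fm\quad\text{for all maximal ideals }\fm\notin Z.
\end{equation}
We will show that $f\in T$.

Let $S$ consist of $Y\cap Z$ and of all points of $Z$ which lie on a
component of the divisor of $f$ that is not a $Z$-curve. This set is
finite, and
\begin{equation}\label{inside}
fB_\fm=\fd B_\fm=\fe B_\fm\quad\text{for all }\fm\in Z\smallsetminus S.
\end{equation}
Let $\fn$ be the ideal of $S$. Let $\rho$ and $u$ be the sums of the
squares of generators of $\fn$ and of $(fB:\fe)$, respectively. By
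\eqref{inside}, the zeros of $u$ in $Z$ lie in $S$. By the
\L ojasiewicz inequality (\cite{BCR}, 2.6.7) there is $k\ge1$ such
that $\rho^k$ is bounded on $M$ by a constant multiple of $u$. Since
$u\fe\subset fB$, every element of $\fn^{2k}\fe$ is bounded in
absolute value by a constant multiple of $f$.

The ideal $\fn^{2k}$ is generated by squares, so $\fn^{2k}\fe$ is
generated by elements $t_1,\dots,t_m$ of $T$. After scaling them we
may assume that
$$f'=f-(t_1+\cdots+t_m)\ \ge\ f/2\quad\text{on }M.$$
Note that $f'\in\fd$, and hence $\fd(f')\subset\fd$. For any $n$,
Proposition \ref{approx} gives $t_0\in T\cap\fd$ with
$f'-t_0\in\fd\cap\fn^n$.

For large $n$ we have $f'-t_0\in\fn^{2k+1}\fe$, as can be checked at
each maximal ideal. At the points of $S$ it follows from the
Artin--Rees lemma, because $\fd/\fe$ has finite length. At all other
maximal ideals it follows from \eqref{outside} and \eqref{inside},
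because $t_0,\dots,t_m\in\fe$. Thus
\begin{equation}\label{identity}
f=t_0+\sum_{i=1}^m(1+a_i)\,t_i\quad\text{with }a_1,\dots,a_m\in\fn.
\end{equation}

It remains to verify the hypothesis of Lemma \ref{glue}. At the points
of $S$ it is given by \eqref{identity}. Let $z\in Z\smallsetminus S$.
By \eqref{inside} we have $t_i=c_if$ with $c_i\in B_z$, and some $c_i$
is a unit. All $c_i(z)$ are nonnegative, since $f>0$ on a dense subset
of $M$. So $\sum_ic_i(z)>0$, and there are $s,s'\in B$ with
$$sf=s'(t_0+\cdots+t_m),\qquad s(z)=1,\quad s'(z)>0.$$
Adding $1-s$ times \eqref{identity} expresses $f$ as a combination of
$t_0,\dots,t_m$ in which every coefficient takes the value $s'(z)$ at
$z$. Hence $f\in T$.
\end{proof}

In view of \ref{condR} we obtain the result announced in the
introduction.

\begin{cor}\label{homog}
Let $M=L/K$ be a connected homogeneous space of a compact Lie group
$L$, and let $G$ act through a homomorphism $G\to L$. Every
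nonnegative $G$-invariant polynomial function on $M$ is a sum of
squares of polynomial functions if and only if $\dim M/G\le2$ and no
slice representation is in the list of Theorem \ref{list}.\qed
\end{cor}


\section{Applications and examples}

We begin with the Fej\'er--Riesz theorem for zonal functions.

\begin{cor}\label{zonal}
Let $M=L/K$ be a compact connected symmetric space. Every nonnegative
$K$-invariant polynomial function on $M$ is a sum of squares if and
only if $M$ has rank at most two and is not locally isomorphic to a
space in the list of Theorem \ref{list}.
\end{cor}

\begin{proof}
The cohomogeneity is the rank, and the slice representation at the
base point is the isotropy representation. So the condition is
necessary, and it is sufficient in rank at most one.

In rank two, every orbit contains a point $\exp(a)K$ with $a$ in a
Cartan subspace. The slice representation there is the sum of the
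Cartan subspace and of the root spaces of the restricted roots
$\alpha$ with $\alpha(a)\in\pi\mathbb Z$. Its number $g$ counts the
lines spanned by these roots, and its multiplicities are the total
multiplicities on these lines. If $M$ is not in the list, $g\ge4$ can
therefore occur only when $M$ is locally a real or complex
Grassmannian of planes, and then $g=4$. In the real case one
multiplicity is $1$. In the complex case one is $2$ and the other is
odd. No such pair appears in Theorem \ref{list} with $g=4$.
\end{proof}

Applying this to $L=(L\times L)/L$ gives the version for class
functions.

\begin{cor}
Let $L$ be a compact connected Lie group. Every nonnegative linear
combination of characters of $L$ is a sum of squares of real matrix
coefficients if and only if $L$ has rank at most two and is not of
type $B_2$ or $G_2$.\qed
\end{cor}

\begin{example}
So the statement holds for $U(2)$, $SO(4)$, $SU(3)$ and $PU(3)$. On
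$Sp(2)\subset SU(4)$ it fails for the nonnegative class function
$\det(1-\gamma)$. Its initial form at the identity is the determinant
on $\mathfrak{sp}(2)$. Under $\mathfrak{sp}(2)\cong\Lambda^2\R^5$ this
is a positive multiple of $|X|^4-|X\wedge X|^2$, which is not a sum of
squares by \cite{GT}, Sect.~3.
\end{example}

Next we determine when Reznick's uniform denominator works for all
nonnegative invariant forms.

\begin{cor}\label{reznick}
Let $G$ act orthogonally on $\R^n$, $n\ge2$. The following are
equivalent.
\begin{itemize}
\item[(i)] For every nonnegative invariant form $f$, some product
$|x|^{2k}f$ is a sum of squares of forms.
\item[(ii)] We have $\dim\R^n/G\le3$, and no slice representation of
the action on the unit sphere is exceptional.
\end{itemize}
\end{cor}

\begin{proof}
The invariants of $G\times\{\pm1\}$ on the sphere are the restrictions
of the $G$-invariant forms of even degree. Such a form $f$ is a sum of
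squares on the sphere if and only if some $|x|^{2k}f$ is a sum of
squares of forms. For the non-trivial direction, split the polynomials
being squared into even and odd parts, average over $\pm1$, and
homogenize. Adjoining $\pm1$ changes neither the cohomogeneity nor the
identity components of the stabilizers. So Corollary \ref{homog}
applies.
\end{proof}

\begin{example}
For traceless Hermitian $4\times4$ matrices over $\R$, $\C$ or $\HH$
under unitary conjugation, all slices have $g\le3$. So the conditions
of Corollary \ref{reznick} hold.

Now consider $3\times n$ matrices, $n\ge3$, with the unitary groups
acting from both sides. The only slices with $g\ge4$ occur at the
matrices of rank one, and they consist of the $2\times(n-1)$ matrices.
Hence the conditions hold over $\R$ and $\C$ for every $n$, and they
fail over $\HH$.
\end{example}

For the trivial group, Scheiderer's theorem \cite{Sch2} needs no
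denominator on any nonsingular surface with compact real locus. Our
last example shows that in Theorem \ref{main} some hypothesis like (R)
is needed for $p=1$. As in the examples of Benoist \cite{Be}, the
obstruction sits at a non-real point.

\begin{example}\label{denom}
Let $G=Sp(2)$ act on
$$V=\bigl\{(v,t)\in\mathfrak{sp}(2)\times\mathbb A^1\colon
t^2=(3-|v|^2)(|v|^2-1)\bigr\}.$$
This is a $G$-variety with $M\cong S^9\times S^1$ and $d=2$. Every
slice at a real point has a nonzero fixed vector, so condition (iii)
of Theorem \ref{main} holds. Let $f(v)$ be the form $r^4\pm F$ which
is not a sum of squares, and let $X$ be its zero set in the unit
sphere.

Suppose that $f=\sum a_i^2$ in $A$. For $m\in X$, the function
$a_i(\lambda m,t)$ vanishes at the real points of the irreducible
curve $t^2=(3-\lambda^2)(\lambda^2-1)$, and hence on the whole curve.
At the point $(0,\sqrt{-3})$ of $V(\C)$, the entries of $v$ are local
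coordinates. It follows that every homogeneous part of the Taylor
series of $a_i$ at this point vanishes on $X$. By the last statement
of Theorem \ref{list}, the parts of degree at most two are zero. So
$f$ has order at least six at this point, which is absurd.
\end{example}


\section{Open questions}

1.\
Suppose that $V$ satisfies the conditions of Theorem \ref{main}, but
not (R). Which slice representations at non-real points force a
denominator, as in Example \ref{denom}?

2.\
Our proof gives no degree bounds. How do the degrees of the squares
depend on the singularities of $f$, for instance for class functions
on $SU(3)$?

3.\
Let $M$ be a compact symmetric space of rank at least three. For which
$M$ is a zonal polynomial a sum of squares as soon as its restriction
to a maximal flat torus is one?


\end{document}
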